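\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathbb U}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\B}{\mathbb B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\acc}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\tr}{\mathrm{tr}}

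\begin{document}
\title{Collision-laws between self-stabilizing diffusions without synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first near collision between two independent, possibly non-reversible, self-stabilizing diffusions confined in different wells, as the noise vanishes. Jabir and Tugaut found the exponential order of the collision-time, and the collision-location, under a global contractivity (synchronization) condition. We remove this condition. The effective forces may have further attractors, provided that those reachable on the time scale of the collision lie higher than the initial wells. The collision radius may vanish with the noise, even exponentially fast. The collision-cost is a min-max height, which can be smaller than the Freidlin-Wentzell cost. An example shows that, without the proviso, there may be no deterministic exponent at all. For hyperbolic wells we also prove that the rescaled collision-time is asymptotically exponential. In the gradient case with single-well effective potentials we compute its Eyring-Kramers prefactor, which contains a factor due to the nonlinearity.
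\end{abstract}

\tableofcontents

\section{Introduction}

We consider the first encounter, for a small noise intensity $\sigma$, of two self-stabilizing diffusions in $\R^d$:
\begin{subequations}\label{MV}
\begin{align}
X_t&=x_1-\int_0^t\W_{\mu^X_s}(X_s)\,\dd s+\sigma\int_0^t\Gamma(X_s)\,\dd B_s, & \mu_t^X&=\mathrm{Law}(X_t),\\
Y_t&=x_2-\int_0^t\W_{\mu^Y_s}(Y_s)\,\dd s+\sigma\int_0^t\Gamma(Y_s)\,\dd \widetilde B_s, & \mu_t^Y&=\mathrm{Law}(Y_t).
\end{align}
\end{subequations}
Here $B$ and $\widetilde B$ are independent Brownian motions, and $\W_\mu=\U+\F\star\mu$ combines a confining force $\U$ with an attractive interaction $\F$. The flow $\phi$ of $-\U$ carries $x_1$ and $x_2$ to distinct attractors $\lambda_1$ and $\lambda_2$. While the two laws stay near these points, the drifts are close to the \emph{frozen fields} $-\W_{\lambda_i}$, where $\W_\lambda=\U+\F(\cdot-\lambda)$. With $A=\Gamma\Gamma^*$, the quasi-potentials of the frozen fields are
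\[
V_i(x,y)=\inf\Big\{\frac14\int_0^T\big\|\dot\varphi_t+\W_{\lambda_i}(\varphi_t)\big\|^2_{A^{-1}(\varphi_t)}\dd t\ :\ T\ge0,\ \varphi_0=x,\ \varphi_T=y\Big\}.
\]

\paragraph{Near collisions and summary of the results.}
Let $\triangle_\eps=\{(x,y):\|x-y\|\le2\eps\}$. The near collision-time and near collision-location are
\[
C_\eps=\inf\{t\ge0:(X_t,Y_t)\in\triangle_\eps\},\qquad L_\eps=(X_{C_\eps},Y_{C_\eps}).
\]
Jabir and Tugaut \cite[Theorem 1.5]{JT} treated bistable landscapes under the synchronization condition
\begin{equation}\label{sync}
(\W_\mu(x)-\W_\mu(y))\cdot(x-y)\ge\theta\|x-y\|^2\qquad\text{for all }x,y,\mu\text{ and some }\theta>0 .
\end{equation}
They proved that, as $\sigma\to0$ and then $\eps\to0$, $\frac{\sigma^2}2\log C_\eps$ tends in probability to
\begin{equation}\label{H0}
\underline H_0=\min_{z\in\R^d}\big(V_1(\lambda_1,z)+V_2(\lambda_2,z)\big),
\end{equation}
and that the collision takes place near the set $\cM_0$ of minimizers. They left open the case of multi-well landscapes, and the question whether \eqref{sync} can be weakened to
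\begin{equation}\label{weak}
(x-\lambda_i)\cdot\W_{\lambda_i}(x)\ge\theta\|x-\lambda_i\|^2\qquad\text{for all }x\text{ and }i=1,2 .
\end{equation}

Theorem \ref{thm1} below gives a collision-law which needs neither \eqref{sync} nor \eqref{weak}, and in which $\eps$ may depend on $\sigma$. It yields the cost \eqref{H0} whenever each $\lambda_i$ attracts every orbit of its frozen field. This answers the question on \eqref{weak}. When the frozen fields have other attractors, \eqref{H0} can be wrong, and the theorem gives the correct cost. Theorem \ref{thm2} goes beyond the logarithmic scale: it gives an exponential limit law and, for gradient systems with single-well frozen potentials, the exact rate. The main hypothesis of both theorems, {\bf(S)} below, prevents the laws from leaking into a deeper well. Theorem \ref{thm3} shows that it cannot be dropped, nor even relaxed to its borderline case. We do not classify what can happen when {\bf(S)} fails, and we do not treat the particle systems which are also studied in \cite{JT}.

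\paragraph{Notation.} We put
\[
h=\sigma^2/2 .
\]
Limits are taken as $h\to0$, and ``with high probability'' means with probability tending to $1$. The closed $\rho$-neighbourhood of a point or set $K$ is $\B(K;\rho)$. We write $\|z\|^2_{A^{-1}}=z\cdot A^{-1}z$, and $\mathcal W_2$ for the quadratic Wasserstein distance. Positive constants $c,C$ are independent of $h$ and may change from line to line.

\subsection{Assumptions and collision-cost}\label{ssec:ass}

Our standing assumptions {\bf(A)} are those of \cite{JT}, without synchronization and without restriction on the number of wells.

\medskip\noindent
{\bf(A)}-$(i)$ \emph{$\U$ is $\cC^1$, has polynomial growth, and $\xi\cdot\nabla\U(x)\xi\ge c\|\xi\|^2$ for all $\xi$ and all large $\|x\|$.}

\noindent
{\bf(A)}-$(ii)$ \emph{$\lambda_1\ne\lambda_2$ are asymptotically stable points of the flow $\phi$, and $\phi_t(x_i)\to\lambda_i$ as $t\to\infty$.}

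\noindent
{\bf(A)}-$(iii)$ \emph{$\F(x)=G(\|x\|)x/\|x\|$, for a polynomial $G$ which is strictly increasing on $[0,\infty)$ and vanishes at $0$.}

\noindent
{\bf(A)}-$(iv)$ \emph{$\Gamma$ is bounded and Lipschitz, and $A$ is uniformly elliptic.}

\medskip\noindent
Thus $\F=\nabla f$ with $f$ even, strictly convex, $\cC^2$ and $f(0)=0$. Moreover $\nabla\F(0)=\alpha I_d$, where $\alpha:=G'(0)\ge0$. On the frozen fields we assume the following, for $i=1,2$.

\medskip\noindent
{\bf(B)}-$(i)$ \emph{The eigenvalues of $\nabla\W_{\lambda_i}(\lambda_i)=\nabla\U(\lambda_i)+\alpha I_d$ have positive real parts.}

\noindent
{\bf(B)}-$(ii)$ \emph{There is a finite family $\cK_i$ of disjoint compact sets, called classes, such that every orbit of $-\W_{\lambda_i}$ converges to a class, each class is forward invariant, and $V_i(x,y)=0$ for $x,y$ in the same class.}

\medskip\noindent
The first condition is automatic if $\alpha>0$. The second is the usual finiteness condition of Freidlin-Wentzell theory \cite[Chapter 6]{FW}. It allows limit cycles, and it holds for gradient fields with finitely many zeros. By stability, $V_i(\lambda_i,y)>0$ for $y\ne\lambda_i$, so $\{\lambda_i\}$ is a class.

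The costs $V_i(K,y)$ and $V_i(K,K')$ are well defined for classes $K,K'$. The \emph{energy} $\cE_i(K)$ is the least total cost of a spanning tree of $\cK_i$ oriented towards $K$, minus the same quantity for $\{\lambda_i\}$. For the pair we set
\[
\cK=\{K_1\times K_2:K_i\in\cK_i\},\qquad o=(\lambda_1,\lambda_2),\qquad V=V_1+V_2,\qquad \cE=\cE_1+\cE_2,
\]
where $V_i$ and $\cE_i$ act on the $i$-th coordinate, and $V(K,D)=\inf_{z\in D}V(K,z)$. The \emph{access height} of $K\in\cK$ is
\[
\acc(K)=\min_{o=K^0,\dots,K^l=K}\ \max_{j<l}\big[\cE(K^j)+V(K^j,K^{j+1})\big],\qquad \acc(o)=0 .
\]
The functions $\cE$ and $\acc$ are the virtual energy and the communication altitude of the theory of Markov chains with rare transitions \cite{FW,Tr,CC}.

The radius $\eps=\eps(\sigma)$ is positive, or nonnegative if $d=1$. Let $\capa(\eps)$ be $1$ if $d=1$, $1/\log(2+1/\eps)$ if $d=2$, and $\eps^{d-2}$ if $d\ge3$. We assume that
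\begin{equation}\label{radius}
\eps\to\eps_*\in[0,\eps_0),\qquad -h\log\capa(\eps)\to\kappa\in[0,\infty),
\end{equation}
where $\eps_0=\frac12\inf_{t\ge0}\|\phi_t(x_1)-\phi_t(x_2)\|>0$. The \emph{collision-cost} $H$ and the \emph{collision set} $\cM$ are the minimum and the set of minimizers, over $z\in\triangle_{\eps_*}$, of the continuous and coercive function
\begin{equation}\label{cost}
\mathcal H(z)=\min_{K\in\cK}\ \max\big\{\acc(K),\ \cE(K)+V(K,z)+\kappa\big\}.
\end{equation}
Note that $H>0$. Our last assumption is:

\medskip\noindent
{\bf(S)} \emph{$\cE(K)>0$ for every class $K\ne o$ such that $\acc(K)\le H$.}

\medskip\noindent
{\bf Remarks.} $\bullet$ Call the system \emph{trap-free} if {\bf(B)}-$(i)$ holds and each $\lambda_i$ attracts every orbit of $-\W_{\lambda_i}$. Then $\cK=\{o\}$, {\bf(B)} and {\bf(S)} hold, and $\mathcal H=V(o,\cdot)+\kappa$. Condition \eqref{sync} implies \eqref{weak}, and \eqref{weak} implies that the system is trap-free.

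\noindent
$\bullet$ In the \emph{gradient case} $\U=\nabla u$, $\Gamma=I_d$, put
\[
w_i=u-u(\lambda_i)+f(\cdot-\lambda_i).
\]
Time reversal gives $w_i(x)+V_i(x,y)=w_i(y)+V_i(y,x)$, whence $\cE_i=w_i$ on the classes. So {\bf(S)} holds if $\lambda_i$ is the only global minimizer of $w_i$. If $\lambda_1$ and $\lambda_2$ both minimize $u$, this is true for every interaction, however weak.

\subsection{Moment estimates and truncation}\label{ssec:mom}

For the well-posedness of \eqref{MV}, see \cite[Theorem 2.13]{HIP} and \cite[Proposition 1.1]{JT}. We only use that $X,Y$ are independent solutions whose moments are locally bounded in time. Symmetrizing with an independent copy of $X_t$ gives
\begin{equation}\label{mono}
\EE\big[\|X_t-\lambda\|^{2k-2}(X_t-\lambda)\cdot\F\star\mu^X_t(X_t)\big]\ge0,\qquad \lambda\in\R^d,\ k\ge1 .
\end{equation}
It\^o's formula and {\bf(A)}-$(i)$ then bound each moment of $X_t$ and $Y_t$, uniformly in $t\ge0$, in $h\le1$ and in $\F$. Since $\F$ is monotone and $\nabla\F$ has polynomial growth, measures $\mu,\mu'$ obeying such bounds satisfy
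\begin{equation}\label{lip}
\sup_{\|x\|\le R}\|\W_\mu(x)-\W_{\mu'}(x)\|\le C_R\,\mathcal W_2(\mu,\mu'),\qquad x\cdot\W_\mu(x)\ge c\|x\|^2\quad\text{for }\|x\|\ge R_0 .
\end{equation}
We take $R_0$ larger than the norms of all classes and starting points under consideration.

For small $a>0$ and small $h$, the generator with drift $-\W_\mu$ maps $e^{a\|x\|^2/h}$ to a function which is nonpositive for $\|x\|\ge R_0$. Hence the probability of reaching $\|x\|=R$ before time $t$ is at most $C(1+t/h)e^{-a(R^2-R_0^2)/h}$. Similarly, the inequality $\frac14\|v\|^2_{A^{-1}}\ge p\cdot v-p\cdot Ap$ with $p=2a\varphi_t$ shows that a path $\varphi$ crossing from radius $R_0$ to radius $R$ has action at least $a(R^2-R_0^2)$.

We fix a large $R$ and \emph{truncate} all drifts by composing them with the projection on $\B(0;R)$. They become bounded and Lipschitz. This does not change $\cK,\cE,\acc,H$ or $\cM$, and it changes the processes before time $e^{(H+1)/h}$ with probability at most $e^{-1/h}$. The measures $\mu^X_t,\mu^Y_t$ remain those of the original system.

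\subsection{Earlier exit-laws and classical estimates}

Kramers' law for the exit of a self-stabilizing diffusion from a stable domain was proved by Herrmann, Imkeller and Peithmann \cite{HIP} for contractive forces. Convexity was removed by Aleksian and Tugaut \cite{AT} in the gradient case, and by Aleksian and Villeneuve \cite{AV} for general coefficients. We borrow two ideas from these papers: to treat the nonlinear drift as a small time-dependent perturbation, and to control the law by a bootstrap. Their domains lie inside one basin of attraction, which the complement of $\triangle_\eps$ need not do.

For Markov diffusions, the exponential exit-law is due to Day \cite{Day}, and prefactors were derived from capacities in \cite{BEGK}. Both questions are listed as open for self-stabilizing diffusions in \cite{AT}, the first even for convex potentials. Monmarch\'e \cite{Mo} obtains an exponential law in a different regime, that of many particles at fixed noise. Barriers which move with the solution of a nonlinear equation, as in our counterexample, occur in the work of Freidlin and Koralov \cite{FK} on quasi-linear equations.

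We use the following facts. The first three concern equations $\dd x_t=b\,\dd t+\sqrt{2h}\,\Gamma(x_t)\dd B_t$, in any dimension, with $\Gamma$ as in {\bf(A)}-$(iv)$.

\smallskip\noindent
\emph{Large deviations} \cite[Corollary 5.6.15]{DZ}. Let $b=b(x)$ be bounded and Lipschitz, and let $I(\varphi)=\frac14\int_0^T\|\dot\varphi-b(\varphi)\|^2_{A^{-1}(\varphi)}\dd t$ be the action. For a compact set $D$, a closed set of paths $F$ and an open set of paths $O$,
\[
\limsup h\log\sup_{x\in D}\PP_x(F)\le-\inf_{\varphi\in F,\,\varphi_0\in D}I(\varphi),\qquad
\liminf h\log\inf_{x\in D}\PP_x(O)\ge-\sup_{x\in D}\inf_{\varphi\in O,\,\varphi_0=x}I(\varphi).
\]

\noindent
\emph{Gaussian bounds} \cite{Ar}. Let $b=b(t,x)$ be bounded and Borel. The generator of $x_{ht}/h$ is a uniformly elliptic operator in divergence form plus a bounded drift, uniformly in $h\le1$. Its transition density from $x$ to $y$ over a time $t\le3$ therefore lies between $ct^{-d/2}e^{-C\|x-y\|^2/t}$ and $Ct^{-d/2}e^{-c\|x-y\|^2/t}$.

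\smallskip\noindent
\emph{Change of drift.} Let $\PP,\PP'$ be the laws, from the same point, for two bounded drifts differing by at most $\delta$. For every event $E$ determined by the path up to time $t$ and by independent randomness,
\begin{equation}\label{gir}
\Big|\sqrt{-h\log\PP(E)}-\sqrt{-h\log\PP'(E)}\Big|\le C\delta\sqrt t .
\end{equation}
Indeed, the Girsanov martingale has bracket at most $v=C\delta^2t/h$. H\"older's inequality gives $\PP(E)\le\PP'(E)^{1-1/q}e^{(q-1)v/2}$ for $q\ge1$. Optimize in $q$, then exchange $\PP$ and $\PP'$.

\smallskip\noindent
\emph{Tree formula} \cite[Chapter 6, Lemma 3.1]{FW}. The invariant measure of an irreducible stochastic matrix, at a state $K$, is proportional to the sum, over spanning trees oriented towards $K$, of the product of the entries along the edges.

\subsection{Main results}

\begin{thm}\label{thm1}
Assume {\bf(A)}, {\bf(B)}, \eqref{radius} and {\bf(S)}. Then, for every $\eta>0$,
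\[
\lim_{\sigma\to0}\PP\Big(e^{\frac2{\sigma^2}(H-\eta)}\le C_\eps\le e^{\frac2{\sigma^2}(H+\eta)},\ \ \dist(L_\eps,\cM)\le\eta\Big)=1 .
\]
\end{thm}

For a trap-free system and a fixed radius, $H$ is the minimum of $V(o,\cdot)$ on $\triangle_\eps$. Letting $\eps\to0$ afterwards gives the conclusion of \cite[Theorem 1.5]{JT} for all trap-free systems, in particular under \eqref{weak}. If $\eps$ and $\sigma$ vanish together, the cost is $\underline H_0+\kappa$. So $\underline H_0$ remains the cost exactly when $\kappa=0$.

The prefactor requires some notation. In the gradient case, let
\begin{gather*}
\Sigma_i=\big(\nabla^2u(\lambda_i)+\alpha I_d\big)^{-1},\qquad m_i=-\tfrac12\nabla^2u(\lambda_i)^{-1}\,\nabla\big[\tr(\Sigma_i\nabla^2u)\big](\lambda_i),\\
\psi_i(x)=-\F(x-\lambda_i)\cdot m_i+\tfrac12\tr\big[(\nabla\F(x-\lambda_i)-\alpha I_d)\Sigma_i\big].
\end{gather*}
For a minimizer $z$ of $w_1+w_2$, put $Q_z=\nabla^2(w_1+w_2)(z)$ and $p_z=\|\nabla w_1(z)\|$. Since $\F$ is injective, the two frozen fields have no common zero, so $p_z>0$. Let $H_\eps(z)$ be the minimum of $w_1(x)+w_2(y)$ on the part of $\triangle_\eps$ lying in a small fixed neighbourhood of $(z,z)$. Finally, define the weighted capacity
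\[
\cC_d(a)=\inf\Big\{\int_{\R^d}\|\nabla g(s)\|^2e^{s_1-a}\,\dd s\ :\ g\in H^1\text{ with compact support},\ g=1\text{ on }\B(0;a)\Big\}.
\]
In dimension one, $\cC_1\equiv1$.

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, assume that the eigenvalues of $\nabla\U(\lambda_1)$ and $\nabla\U(\lambda_2)$ have positive real parts.

$(i)$ There is a deterministic $\mathsf T=\mathsf T(\sigma)$ such that $\PP(C_\eps>t\,\mathsf T)\to e^{-t}$ for all $t>0$.

$(ii)$ Consider the gradient case with $u\in\cC^3$ and $\eps_*=0$. Assume that $\lambda_i$ is the only critical point of $w_i$, and that $Q_z$ is invertible for all $z\in\cM_0=\operatorname{argmin}(w_1+w_2)$. Then
\begin{equation}\label{EK}
\frac1{\mathsf T}\sim\frac{2h}{(2\pi h)^{d/2}}\sum_{z\in\cM_0}\frac{e^{-\psi_1(z)-\psi_2(z)}}{\sqrt{\det(\Sigma_1\Sigma_2Q_z)}}\Big(\frac h{p_z}\Big)^{d-2}\cC_d\Big(\frac{2p_z\eps}h\Big)\,e^{-H_\eps(z)/h}.
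\end{equation}
\end{thm}

Formula \eqref{EK} holds whatever the behaviour of $\eps/\sigma^2$. The factor $e^{-\psi_1-\psi_2}$ comes from the mean and variance of the two laws, which are of order $h$ away from those of $\delta_{\lambda_i}$. The frozen diffusions thus have the right exponent but, in general, the wrong prefactor.

\begin{thm}\label{thm3}
There are a smooth potential $u$ on $\R^2$, whose critical points are two non-degenerate minima and one non-degenerate saddle, and constants $\alpha,p_*>0$ and $D'<D''$ with the following properties. The system with $\U=\nabla u$, $\F(x)=\alpha x$, $\Gamma=I_2$ and $x_i=\lambda_i$ satisfies {\bf(A)} and {\bf(B)}. If $\kappa=0$ and $\eps_*\ge0$ is small enough, then $o$ is the only class with $\acc(K)<H$, and yet
\[
\liminf_{\sigma\to0}\PP\big(\tfrac{\sigma^2}2\log C_\eps\le D'\big)\ge p_*,\qquad \liminf_{\sigma\to0}\PP\big(\tfrac{\sigma^2}2\log C_\eps\ge D''\big)\ge p_* .
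\]
\end{thm}

So no Kramers' type law, with any cost, holds for all bistable landscapes. Moreover, $\acc(K)\le H$ cannot be replaced by $\acc(K)<H$ in {\bf(S)}.

\begin{rem}[The symmetric double-well]
Take $d=1$, $\Gamma=1$, $\eps=0$, $u(x)=x^4/4-x^2/2$, $\F(x)=\alpha x$ and $\lambda_1=-1=-\lambda_2$. Synchronization requires $\alpha>1$, whereas Theorems \ref{thm1} and \ref{thm2}$(i)$ apply for every $\alpha>0$. We have
\[
w_1'(x)=(x+1)(x^2-x+\alpha),\qquad (w_1+w_2)(x)=\tfrac12(x^2-1)^2+\alpha(x^2+1),
\]
and $V_i(x,y)$ is the total rise of $w_i$ along the segment from $x$ to $y$. For $\alpha>1/4$ the system is trap-free, and $H=\underline H_0=\min(w_1+w_2)$. This equals $\alpha+1/2$ if $\alpha\ge1$, and $2\alpha-\alpha^2/2$ if $\alpha\le1$.

For $\alpha\le1/4$ put $s_\pm=(1\pm\sqrt{1-4\alpha})/2$. On $[0,\infty)$, the function in \eqref{H0} decreases up to $z=\sqrt{1-\alpha}>s_+$ and then increases. Since $w_1(s_-)-w_1(s_+)=\frac14(1-4\alpha)^{3/2}$, this gives the first of the formulas
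\[
\underline H_0=2\alpha-\tfrac12\alpha^2+\tfrac14(1-4\alpha)^{3/2},\qquad H=\max\big\{w_1(s_-),\,2\alpha-\tfrac12\alpha^2\big\}.
\]
For the second, note that every $K\ne o$ satisfies $\acc(K)\ge w_1(s_-)$ and $\cE(K)+V(K,\triangle_0)\ge\min(w_1+w_2)$. Both are equalities for $K=(s_+,1)$, and the term $K=o$ in \eqref{cost} gives $\underline H_0$, which is no smaller. Hence \emph{the cost \eqref{H0} is correct if and only if $\alpha\ge1/4$.}

For $\alpha>1$, \eqref{EK} reads
\[
\frac1{\mathsf T}\sim\frac{\alpha(2+\alpha)}{\sqrt{\pi h(\alpha-1)}}\;e^{3\alpha/(2+\alpha)}\;e^{-(\alpha+1/2)/h},
\]
where $e^{3\alpha/(2+\alpha)}$ is the nonlinear correction.
\end{rem}

The proof in \cite{JT} keeps each diffusion pathwise close to its frozen version, which requires contractivity. We compare probabilities instead. We cut time into short steps, apply \eqref{gir} on each step, and use the tree formula to show that the errors do not accumulate. Section \ref{sec:flows} does this for arbitrary small perturbations of the frozen fields. Section \ref{sec:SS} shows that \eqref{MV} is such a perturbation, and proves Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:sharp} and \ref{sec:counter}.

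\section{On near collisions between perturbations of two flows}\label{sec:flows}

In this section $b_1,b_2$ are bounded Lipschitz fields with $x\cdot b_i(x)\le-c\|x\|$ for large $\|x\|$. Each has a finite family of classes as in {\bf(B)}-$(ii)$, one of which is a linearly stable zero $\lambda_i$. The main example is the pair of truncated frozen fields, and we keep the notation of Section \ref{ssec:ass}.

A \emph{$\delta$-perturbation} of $b_i$ is a solution of
\[
\dd x_t=\big(b_i(x_t)+\beta(t,x_t)\big)\dd t+\sqrt{2h}\,\Gamma(x_t)\,\dd B_t,\qquad\|\beta\|\le\delta,
\]
where $\beta$ is Borel and may depend on $h$. A \emph{$\delta$-perturbed pair} consists of independent $\delta$-perturbations of $b_1$ and $b_2$, and $C_\eps$ denotes its entrance time in $\triangle_\eps$. Below, $Z$ is such a pair. Lemmas \ref{lem:step} and \ref{lem:conc} also hold, with the same proofs, for a single perturbation, with $\cK,V,\cE,o$ referring to its field. All estimates are for small $h$ and are uniform in $\beta$ and in the starting point. By the strong Markov property, they also hold conditionally on the past at a stopping time.

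\subsection{Estimates for one step}

Let $T\ge2$, and let $\rho$ be so small that the sets $\B(K;\rho)$, $K\in\cK$, are disjoint. For $Z$ started in one of them, set
\[
\tau_0=0,\qquad\tau_{n+1}=\inf\Big\{t\ge\tau_n+T:Z_t\in\bigcup_{K\in\cK}\B(K;\rho)\Big\},
\]
and let $\zeta_n$ be the class within distance $\rho$ of $Z_{\tau_n}$. We call $[\tau_n,\tau_{n+1}]$ a \emph{step from $\zeta_n$}. For small $\delta$ all steps are finite: the Lyapunov function $\|z\|^2$ brings $Z$ back to a compact set, and from there the Gaussian bounds apply.

\begin{lem}\label{lem:step}
Fix $\gamma,M>0$, finitely many nonempty closed sets $D$ and finitely many balls $\B(z;\eta)$. For every small $\rho$ there are $T<T'$ and $\delta>0$ such that, whenever $Z_0\in\B(K;\rho)$,
\begin{enumerate}
\item[(a)] $\PP(\tau_1>T')\le e^{-M/h}$;
\item[(b)] $|h\log\PP(\zeta_1=K')+V(K,K')|\le\gamma$ for all $K'\in\cK$;
\item[(c)] $\PP(Z\text{ meets }D\text{ during }[0,T'])\le e^{-(V(K,D)-\gamma)/h}$;
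\item[(d)] $\PP(Z_{T-1}\in\B(z;\eta))\ge e^{-(V(K,z)+\gamma)/h}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $M>\max V(K,K')$. Take $\rho$ so small that a segment of length at most $\rho$, run at unit speed, has action at most $\gamma/20$. We first take $\delta=0$, and prove the estimates with $\gamma/2$ and $M+1$ in place of $\gamma$ and $M$.

Consider a single field. By compactness, each point of $K$ can be joined to $z$, in a uniformly bounded time, with action at most $V(K,z)+\gamma/20$. From $\B(K;\rho)$, go straight to $K$, follow the flow inside $K$ for a time $S$, and then go to $z$. Speeding up the middle part, so that the total duration is exactly $S$, adds an action $O(1/S)$. So for all large $S$ there is a path of duration $S$ with action at most $V(K,z)+\gamma/5$. For a pair, use such a path in each coordinate. For large $T$, the large deviation lower bound with $S=T-1$ gives (d). With $S=T$ and $z\in K'$ it gives the lower bound in (b).

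Paths of action at most $M+2$ stay in a fixed ball. Orbits from this ball enter the open $\rho$-neighbourhood of the classes within a common time $T_1$. By lower semicontinuity and compactness, paths in the ball which avoid this neighbourhood for a time $T_1$ have action bounded away from $0$. Avoiding it during $[T,T']$ thus costs at least $M+2$ when $T'$ is large. The large deviation upper bound gives (a), (c) and, together with (a), the upper bound in (b).

Only events determined by time $T'$ have been used. So \eqref{gir} extends the estimates to small $\delta>0$.
\end{proof}

\begin{lem}\label{lem:small}
Let $\delta\le1$ and $a=\min(1,2\eps/h)$.
\begin{enumerate}
\item[(a)] There is a constant $C_0$ such that $\PP(Z_t\in\B(z;h))\ge e^{-C_0\eta/h}$ whenever $\|Z_0-z\|\le\eta$ and $h\le\eta\le t\le2\eta$.
\item[(b)] The probability that $Z$ meets $\triangle_\eps$ during $[h,2h]$ is at most $C\,\capa(a)$. It is at least $c\,\capa(a)$ if $\dist(Z_0,\triangle_\eps)\le h$.
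\end{enumerate}
\end{lem}

\begin{proof}
(a) Divide $[0,t]$ and the segment $[Z_0,z]$ into $\lfloor t/h\rfloor$ equal parts. By the Gaussian bounds, each passage between the balls of radius $h$ around successive division points has probability at least $c$.

(b) Write $Z=(x,y)$ and $\xi_t=(x_{ht}-y_{ht})/h$. By independence and the Gaussian bounds, the increments of $\xi$ over times $t\le3$ have, given the past, densities with two-sided Gaussian bounds. If $a=1$ or $d=1$, the upper bound is trivial. The lower bound then follows from $\PP(\|\xi_1\|\le2\eps/h)\ge c$ if $a=1$, and from $\PP(\xi_1>0>\xi_2)\ge c$ if $d=1$ and $a<1$.

Now let $d\ge2$ and $a<1$. During the unit of time following a visit to $\B(0;a)$, the mean time spent by $\xi$ in this ball is comparable to $\int_0^1\min(1,a^dt^{-d/2})\dd t$, hence to $a^d/\capa(a)$. The mean time spent there during $[1,3]$ is at most $Ca^d$. If $\|\xi_0\|\le3$, the mean time spent there during $[1,2]$ is at least $ca^d$. Both claims follow from the strong Markov property at the first visit after time $1$.
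\end{proof}

By \eqref{radius}, $\capa(a)=e^{-(\kappa+o(1))/h}$. Fix a point $z\in\triangle_{\eps_*}$ and finitely many closed sets $D$ meeting $\triangle_{\eps_*}$. We claim that the parameters of Lemma \ref{lem:step} can be chosen so that, from $\B(K;\rho)$,
\begin{align}
\PP(C_\eps\le T)&\ge e^{-(V(K,z)+\kappa+2\gamma)/h},\label{low}\\
\PP\big(Z\text{ meets }D\cap\triangle_\eps\text{ during }[h,T'+h]\big)&\le e^{-(V(K,D\cap\triangle_{\eps_*})+\kappa-2\gamma)/h}.\label{up}
\end{align}
For \eqref{low}, take $\eta$ small and points $z_h\in\triangle_\eps$ tending to $z$. Apply in turn Lemma \ref{lem:step}(d), Lemma \ref{lem:small}(a) with target $z_h$, and Lemma \ref{lem:small}(b).

For \eqref{up}, put $D_\eta=\B(D;\eta)\cap\B(\triangle_{\eps_*};2\eta)$. Then $V(K,D_\eta)\to V(K,D\cap\triangle_{\eps_*})$ as $\eta\to0$. A visit to $D\cap\triangle_\eps$ during $[(j+1)h,(j+2)h]$ requires either $Z_{jh}\in D_\eta$, or a displacement of size $\eta$ within a time $2h$. By the exponential martingale inequality, the latter has probability at most $Ce^{-c\eta^2/h^2}$. Apply Lemma \ref{lem:step}(c) to $D_\eta$, then Lemma \ref{lem:small}(b) at time $jh$, and sum over $j\le T'/h$.

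\subsection{Estimates for one cycle}

The sequence $(\zeta_n)$ is not a Markov chain. The next lemma replaces it by an averaged transition matrix.

\begin{lem}\label{lem:cycle}
Let $p_0$ be an irreducible stochastic matrix on a set of $k$ states containing $o$, with invariant measure $\varpi_0$ normalized by $\varpi_0(o)=1$. Let $(\zeta_n)$ be adapted to a filtration $(\cG_n)$, with $\zeta_0=o$ and
\[
\Lambda^{-1}p_0(\zeta_n,K')\le\PP(\zeta_{n+1}=K'\mid\cG_n)\le\Lambda\,p_0(\zeta_n,K').
\]
Let $n_o\ge1$ be its first return time to $o$.
\begin{enumerate}
\item[(a)] The mean number $N(K)$ of indices $n<n_o$ with $\zeta_n=K$ satisfies $\Lambda^{-2k}\le N(K)/\varpi_0(K)\le\Lambda^{2k}$.
\item[(b)] Let $E_n\in\cG_{n+1}$ satisfy $\PP(E_n\mid\cG_n)\ge m$ on $\{\zeta_n=K\}$. Suppose that $\varpi_0(K)m\ge s$, and that distinct states $o=K^0,\dots,K^l=K$ satisfy $\varpi_0(K^j)p_0(K^j,K^{j+1})\ge s$ for all $j<l$. Then the probability $q$ that $E_n$ occurs for some $n<n_o$ is at least $s\Lambda^{-2k-1}/(8k^2)$.
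\end{enumerate}
\end{lem}

\begin{proof}
(a) The numbers $N(K)$ are positive and finite. Let $N(K)p(K,K')$ be the mean number of indices $n<n_o$ with $(\zeta_n,\zeta_{n+1})=(K,K')$. Then $p$ is stochastic, its entries are within a factor $\Lambda$ of those of $p_0$, $Np=N$ and $N(o)=1$. The tree formula gives the claim.

(b) Define $N$ and $p$ in the same way, but count only the indices $n<n_o$ such that none of $E_0,\dots,E_{n-1}$ occurs. Put $p=p_0$ on the rows where $N$ vanishes. Again $p$ is within a factor $\Lambda$ of $p_0$. The last transition counted ends at $o$, except possibly on an event of probability $q$. Hence $N-Np=q(\delta_o-\nu)$ for some probability measure $\nu$.

Let $\varpi$ be invariant for $p$, with $\varpi(o)=1$, and let $g=N/\varpi$. Then $g(o)=1$ and
\[
\frac12\sum_{K',K''}\varpi(K')p(K',K'')\big(g(K')-g(K'')\big)^2=\sum_{K'}(N-Np)(K')\,g(K')\le q .
\]
Also $q\ge N(K)m=g(K)\varpi(K)m$. The tree formula gives $\varpi\ge\Lambda^{-2k}\varpi_0$. With $s'=s\Lambda^{-2k-1}$, summing the increments of $g$ along $K^0,\dots,K^l$ yields $1\le k\sqrt{2q/s'}+q/s'$. This forces $q\ge s'/(8k^2)$.
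\end{proof}

We return to the steps of $Z$. A \emph{cycle} is the sequence of steps between two successive visits of $(\zeta_n)$ to $o$. We apply Lemma \ref{lem:cycle} with $\Lambda=e^{2\gamma/h}$ and with $p_0(K,\cdot)$ proportional to $e^{-V(K,\cdot)/h}$. The normalizing constants lie in $[1,|\cK|]$, because $V(K,K)=0$. For a single field, the tree formula gives $\varpi_0=e^{-(\cE+o(1))/h}$. The same holds for a pair, since $p_0$ is then a tensor product. Therefore, conditionally on the past at the beginning of a cycle,
\begin{equation}\label{occ}
\EE\big[\text{number of steps from }K\text{ in the cycle}\big]=e^{-(\cE(K)+O(\gamma))/h}.
\end{equation}
Here and below, the constant in $O(\gamma)$ depends only on $|\cK|$.

\begin{lem}\label{lem:conc}
Let $r,M>0$, and let $\cS\subset\cK$ contain $o$, with $\cE>0$ on $\cS\setminus\{o\}$. For small $\gamma$, the parameters of Lemma \ref{lem:step} can be chosen so that, for $Z_0\in\B(o;\rho)$ and all $t\le e^{M/(2h)}$,
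\[
\PP\big(\|Z_t-o\|\ge r,\text{ and }\zeta_n\in\cS\text{ whenever }\tau_n\le t\big)\le e^{-c/h}.
\]
\end{lem}

\begin{proof}
Decrease $r$ so that $D=\{\|z-o\|\ge r\}$ contains a neighbourhood of every class other than $o$. Except with probability $(t+1)e^{-M/h}$, all steps begun by time $t$ last at most $T'$. Suppose that this holds, that the event in the statement occurs, and that the cycle in progress at time $t$ began in $(t-j-1,t-j]$. At most one cycle begins in each such interval.

The first step of this cycle meets $D$, since it either contains $t$ or ends near another class. This has probability at most $e^{-(V(o,D)-\gamma)/h}$, and we use this bound for $j\le2T'$. If $j>2T'$, the cycle contains at least $j/(2T')$ steps from $\cS\setminus\{o\}$. By \eqref{occ} and Markov's inequality, this has probability at most $Cj^{-1}e^{-c/h}$. Since $\sum_{1\le j\le t}j^{-1}=O(1/h)$, summing over $j$ proves the lemma.
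\end{proof}

\subsection{Collision-law for perturbed pairs}

\begin{prop}\label{prop:pert}
Assume \eqref{radius} and {\bf(S)}.
\begin{enumerate}
\item[(a)] There is $\eta_0\in(0,1)$ with the following property. For every $r>0$ there are $\rho,\delta,c>0$ such that every $\delta$-perturbed pair started in $\B(o;\rho)$ satisfies
\[
\PP(\|Z_t-o\|\ge r)\le e^{-c/h}\qquad\text{for all }t\le t_*:=e^{(H+\eta_0)/h}.
\]
\item[(b)] For every $\eta>0$ there are $\rho,\delta>0$ such that, uniformly over such pairs, with high probability $|h\log C_\eps-H|\le\eta$ and $\dist(Z_{C_\eps},\cM)\le\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $M=2H+2$ and $\cS=\{K:\acc(K)\le H\}$. Choose $\eta_0$ such that $\acc\ge H+2\eta_0$ outside $\cS$. The number $\gamma$ is taken small compared with all the fixed margins below.

\smallskip\noindent{\bf Step 1: proof of (a).} For all $K,K'$,
\begin{equation}\label{ultra}
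\acc(K')\le\max\{\acc(K),\ \cE(K)+V(K,K')\}.
\end{equation}
So $\cE(K)+V(K,K')\ge H+2\eta_0$ if $K\in\cS$ and $K'\notin\cS$. By \eqref{occ} and Lemma \ref{lem:step}(b), a cycle leaves $\cS$ with probability at most $e^{-(H+2\eta_0-O(\gamma))/h}$. At most $t_*+1$ cycles begin by time $t_*$. Hence (a) follows from {\bf(S)} and Lemma \ref{lem:conc}.

\smallskip\noindent{\bf Step 2: lower bound on $C_\eps$.} Call $[\tau_n+h,\tau_n+T'+h]$ the \emph{window} of step $n$. With high probability there is no collision during $[0,h]$, and the windows cover $[h,t_*]$. Let $\cS^-=\{K:\acc(K)<H\}$, which contains $o$. For $K\in\cS^-$ and $K'\notin\cS^-$, \eqref{ultra} and \eqref{cost} give
\[
\cE(K)+V(K,K')\ge H,\qquad\cE(K)+V(K,\triangle_{\eps_*})+\kappa\ge H .
\]
Consider the event that a given cycle leaves $\cS^-$, or contains a step from $\cS^-$ with a collision in its window. By \eqref{occ}, Lemma \ref{lem:step}(b) and \eqref{up}, it has probability at most $e^{-(H-O(\gamma))/h}$. A union bound over cycles gives $C_\eps\ge e^{(H-\eta)/h}$ with high probability.

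\smallskip\noindent{\bf Step 3: upper bound on $C_\eps$.} Let $D=\{\dist(\cdot,\cM)\ge\eta\}$. Choose $0<\eta_1<\min(\eta,\eta_0)$ with $\mathcal H\ge H+2\eta_1$ on $D\cap\triangle_{\eps_*}$, and put $n_1=\lceil e^{(H+\eta_1)/h}\rceil$.

By the definition of $H$, there are $K\in\cS$ and $z\in\triangle_{\eps_*}$ with $\cE(K)+V(K,z)+\kappa\le H$. Apply Lemma \ref{lem:cycle}(b) to a chain realizing $\acc(K)$, with $E_n$ the event of a collision during $[\tau_n,\tau_n+T]$. By \eqref{low}, each cycle contains a collision with conditional probability at least $e^{-(H+O(\gamma))/h}$. So the first $n_1$ cycles contain a collision with high probability. With high probability they also stay in $\cS$ (Step 1), comprise at most $2n_1$ steps (by \eqref{occ} and {\bf(S)}), and have no step longer than $T'$. Thus $C_\eps\le2n_1T'\le e^{(H+\eta)/h}$.

\smallskip\noindent{\bf Step 4: location.} For $K\in\cS$ and $z\in D\cap\triangle_{\eps_*}$, \eqref{cost} gives $\cE(K)+V(K,z)+\kappa\ge H+2\eta_1$. Among the first $n_1$ cycles, count the steps from $\cS$ whose window contains a visit to $D\cap\triangle_\eps$. By \eqref{occ} and \eqref{up}, their mean number is at most $n_1e^{-(H+2\eta_1-O(\gamma))/h}$, which tends to $0$. With Step 3, this shows that $Z_{C_\eps}\notin D$ with high probability.
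\end{proof}

\section{On the collision-law for self-stabilizing diffusions}\label{sec:SS}

We now take $Z=(X,Y)$ and let $b_i$ be the truncated frozen fields.

\subsection{Control of the laws}

\begin{prop}\label{prop:law}
Under the assumptions of Theorem \ref{thm1}, for all $r,\delta_1>0$ there are $t_0,c>0$ such that, for small $h$,
\[
\EE\|Z_t-o\|^2\le\delta_1^2\quad\text{and}\quad\PP(\|Z_t-o\|\ge r)\le e^{-c/h}\qquad\text{for all }t\in[t_0,t_*].
\]
\end{prop}

\begin{proof}
We write the computations for $X$. Those for $Y$ are identical.

\smallskip\noindent{\bf Step 1: bounded times.} The symmetric part of $\nabla\U$ is bounded below. So It\^o's formula, \eqref{mono} and Gronwall's lemma give $\EE\|X_t-\phi_t(x_1)\|^2=O(h)$ on bounded time intervals. By \eqref{lip}, $\W_{\mu^X_t}(\phi_t(x_1))=\U(\phi_t(x_1))+O(\sqrt h)$ there. The fields $\W_{\mu^X_t}$ are locally Lipschitz, uniformly in $t$ and $h$. Gronwall's lemma and the exponential martingale inequality then give, for fixed $t_0,\rho>0$,
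\begin{equation}\label{finite}
\PP\Big(\sup_{t\le t_0}\|X_t-\phi_t(x_1)\|\ge\rho\Big)\le e^{-c/h}.
\end{equation}

\noindent{\bf Step 2: choice of constants.} Let $J=\nabla\W_{\lambda_1}(\lambda_1)$. By {\bf(B)}-$(i)$ there is a positive definite $Q$ with $QJ+J^*Q=I_d$. By continuity and the moment bounds, we may decrease $r$ and $\delta_1$ so that
\begin{equation}\label{contr}
2(x-x')\cdot Q\big(\W_{\mu^X_t}(x)-\W_{\mu^X_t}(x')\big)\ge\tfrac12\|x-x'\|^2
\end{equation}
whenever $x,x'\in\B(\lambda_1;r)$ and $\EE\|X_t-\lambda_1\|^2\le\delta_1^2$. Take $\rho,\delta$ from Proposition \ref{prop:pert}(a), and decrease $\delta_1$ again so that $C_R\delta_1\le\delta$.

Asymptotic stability provides $\delta_2,\delta_3>0$ such that any solution of $\|\dot m+\U(m)\|\le\delta_3$ starting in $\B(\lambda_1;\delta_2)$ stays in $\B(\lambda_1;\delta_1/2)$. Indeed, choose $\delta_2$ and $S$ so that orbits from $\B(\lambda_1;\delta_2)$ stay in $\B(\lambda_1;\delta_1/4)$ and lie in $\B(\lambda_1;\delta_2/2)$ at time $S$, and apply Gronwall's lemma on successive intervals of length $S$. Finally, choose $t_0$ with $\|\phi_{t_0}(x_i)-\lambda_i\|\le\frac14\min(\rho,\delta_2)$ for $i=1,2$.

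\smallskip\noindent{\bf Step 3: bootstrap.} Let $t_1$ be the minimum of $t_*$ and of the first time $t\ge t_0$ at which $\EE\|Z_t-o\|^2\ge\delta_1^2$. By \eqref{lip}, the truncated pair is $\delta$-perturbed on $[t_0,t_1]$, and we extend it by $\beta=0$ afterwards. Proposition \ref{prop:pert}(a) and \eqref{finite} give $\PP(\|Z_t-o\|\ge r)\le e^{-c/h}$ on $[t_0,t_1]$. It remains to show that $t_1=t_*$.

Let $X'$ be an independent copy of $X$, and $v(t)=\EE[(X_t-X'_t)\cdot Q(X_t-X'_t)]$. Use \eqref{contr} when both copies lie in $\B(\lambda_1;r)$, and the Cauchy-Schwarz inequality with the moment bounds otherwise. This gives $\dot v\le-cv+Ch$ on $[t_0,t_1]$. Since $v(t_0)=O(h)$, the variance of $X_t$ is $O(h)$ on this interval.

As $\F$ is odd, the mean $m_t=\EE X_t$ then satisfies $\dot m_t=-\EE\,\U(X_t)=-\U(m_t)+o(1)$, uniformly on $[t_0,t_1]$. By Step 2, $\|m_t-\lambda_1\|\le\delta_1/2$. Hence $\EE\|Z_t-o\|^2\le\delta_1^2/2+O(h)$ on $[t_0,t_1]$, and $t_1=t_*$ by continuity.
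\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $\eta<\eta_0$, and take $\rho,\delta$ from Proposition \ref{prop:pert}(b). Apply Proposition \ref{prop:law} with $r=\rho$ and $\delta_1=\delta/C_R$. Since $\eps_*<\eps_0$, \eqref{finite} shows that $C_\eps>t_0$ with high probability. With high probability also, $Z_{t_0}\in\B(o;\rho)$ and $Z$ coincides on $[t_0,t_*]$ with a $\delta$-perturbed pair. Proposition \ref{prop:pert}(b) gives the result, as $\eta$ is arbitrary.\qed

\section{On the exponential law and its prefactor}\label{sec:sharp}

Throughout this section the assumptions of Theorem \ref{thm2} hold. Let $\bar\mu_1$ and $\bar\mu_2$ be the laws of $X$ and $Y$ at time $1/h$. Let $\bar Z$ be the time-homogeneous pair with the truncated drifts $-\W_{\bar\mu_1}$ and $-\W_{\bar\mu_2}$. By Proposition \ref{prop:law}, it is an $o(1)$-perturbed pair.

\subsection{Stabilization of the drifts}

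\begin{lem}\label{lem:stab}
There is $c>0$ such that $\mathcal W_2(\mu^X_t,\bar\mu_1)+\mathcal W_2(\mu^Y_t,\bar\mu_2)\le e^{-c/h}$ for all $t\in[1/h,t_*]$.
\end{lem}

\begin{proof}
Fix $s\in[0,t_*-1/h]$. Let $X'$ be driven by $B$, with drift $-\W_{\mu^X_{s+t}}$ at time $t$ and an independent initial value of law $\mu^X_s$. Then $X'_t$ has law $\mu^X_{s+t}$. Put $\xi=X-X'$, and denote an independent copy of $(X,X',\xi)$ by tildes. Let $Q$ be positive definite, with $Q\nabla\U(\lambda_1)+\nabla\U(\lambda_1)^*Q=I_d$. It\^o's formula and symmetrization give
\begin{align*}
\frac{\dd}{\dd t}\EE[\xi\cdot Q\xi]\le{}&-2\,\EE\big[\xi\cdot Q(\U(X)-\U(X'))\big]+Ch\,\EE\|\xi\|^2\\
&-\EE\big[(\xi-\tilde\xi)\cdot Q\big(\F(X-\tilde X)-\F(X'-\tilde X')\big)\big].
\end{align*}
Suppose that the four points lie in $\B(\lambda_1;r)$, with $r$ small. Then $2\xi\cdot Q(\U(X)-\U(X'))\ge\frac12\|\xi\|^2$. The last integrand is at least $-\frac1{16}\|\xi-\tilde\xi\|^2$, because $\nabla\F(0)=\alpha I_d$ with $\alpha\ge0$. For $t\in[t_0,1/h]$, the complementary event contributes at most $Ce^{-c/h}$, by Proposition \ref{prop:law} and the moment bounds. The right-hand side is thus at most $-c\,\EE[\xi\cdot Q\xi]+Ce^{-c/h}$. Hence $\EE\|\xi_{1/h}\|^2\le e^{-c/h}$, uniformly in $s$. The same argument applies to $Y$.
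\end{proof}

\subsection{Proof of Theorem \ref{thm2}\texorpdfstring{$(i)$}{(i)}}

\begin{prop}\label{prop:exp}
Fix $c_1>0$. There is $\mathsf T=e^{(H+o(1))/h}$ with the following property. If a perturbed pair $Z$ has drifts within $e^{-c_1/h}$ of those of $\bar Z$, and $Z_0\to o$ in probability, then $C_\eps/\mathsf T$ converges in law to a standard exponential variable.
\end{prop}

By Lemma \ref{lem:stab}, \eqref{lip} and Proposition \ref{prop:law}, the pair $(X,Y)$ coincides on $[1/h,t_*]$ with such a $Z$, with high probability. By Theorem \ref{thm1}, its collision-time lies in this interval with high probability. So Theorem \ref{thm2}$(i)$ follows from the proposition.

\begin{proof}[Proof of Proposition \ref{prop:exp}]
We combine Nummelin's splitting \cite{Nu} with the insensitivity of finite chains to small relative perturbations (compare \cite{OC}), in the form of Lemma \ref{lem:cycle}(a).

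Fix $r$ smaller than half the distance from $o$ to the other classes. Decrease $c_1$ so that Proposition \ref{prop:pert}(a) holds for this $r$ with $c=c_1$. Put
\[
\vartheta=\tfrac1{10}\min(c_1,H),\qquad\ell_*=e^{\vartheta/h},\qquad M=4H+4 .
\]

\noindent{\bf Step 1: regenerations.} For each class $K$ we choose a ball $B_K=\B(z_K;h)$. If $K\not\subset\triangle_{\eps_*}$, we take $z_K\in K\setminus\triangle_{\eps_*}$. Otherwise $\eps_*>0$, because a class contained in $\triangle_0$ would be a common zero of the frozen fields. In that case we take $z_K$ converging to a point of $K$, with $B_K\subset\triangle_\eps$.

By the Gaussian bounds, the transition density $\bar p_h$ of $\bar Z$ over the time $h$ satisfies $\bar p_h(z,\cdot)\ge c_0\nu_K$ for $z\in B_K$. Here $\nu_K$ is the uniform density on $B_K$, and $c_0>0$ is a constant. Let $(U_j)$ be independent uniform variables on $[0,1]$. Call $j\in\mathbb N$ a \emph{regeneration of type $K$} if
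\[
Z_{jh}\in B_K\quad\text{and}\quad U_j\,\bar p_h(Z_{jh},Z_{(j+1)h})<c_0\,\nu_K(Z_{(j+1)h}).
\]
We use the same rule for $\bar Z$ and for $Z$. Let $j_0<j_1<\cdots$ be the regenerations. The $n$-th \emph{excursion} has the type of $j_n$ and the length $\ell_n=(j_{n+1}-j_n)h$. Its \emph{outcome} is $\dagger$ if a collision occurs during $[(j_n+1)h,j_{n+1}h]$, and is the type of $j_{n+1}$ otherwise.

With high probability, the first collision does not occur inside one of the remaining intervals $(j_nh,(j_n+1)h)$. Indeed, this would require a displacement of order one within a time $h$, which has probability at most $Ce^{-c/h^2}$ on each of the $O(t_*/h)$ intervals concerned.

Apply Lemma \ref{lem:step}(d) and Lemma \ref{lem:small}(a), with small $\gamma$ and $\eta$, to reach $B_K$ at a time in $h\mathbb N$. By \eqref{gir}, a regeneration then occurs with probability $c_0+o(1)$. So every step of Section \ref{sec:flows} contains a regeneration with conditional probability at least $e^{-\vartheta/(2h)}$. With Lemma \ref{lem:step}(a), applied with $3M$, it follows that the waiting time for the next regeneration exceeds $\ell_*$ with probability at most $e^{-2M/h}$. This holds from $Z_0$ and from any $B_K$. By Proposition \ref{prop:pert}, with high probability the first regeneration has type $o$ and precedes the collision.

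\smallskip\noindent{\bf Step 2: comparison of excursions.} Let $\mathcal F_j$ be generated by the path up to time $jh$ and by $U_0,\dots,U_{j-1}$. Let $R_j$ be the event that $j$ is a regeneration, and let $\cG_n$ be generated by the sets $E\cap\{j_n=j\}$ with $E\in\mathcal F_j$. The outcome and the length of excursion $n$ are $\cG_{n+1}$-measurable. Moreover
\[
\PP(\,\cdot\mid\cG_n)=\frac{\PP(\,\cdot\cap R_j\mid\mathcal F_j)}{\PP(R_j\mid\mathcal F_j)}\qquad\text{on }\{j_n=j\}.
\]
For $\bar Z$ the denominator is $c_0$, and the position at time $(j+1)h$ has conditional density $\nu_K$. So the pair (outcome, length) has a conditional law $\bar P_K$ which depends only on the type $K$.

For $Z$, apply \eqref{gir} over the time $\ell_*+h$ to the numerator and to the denominator. Its right-hand side is at most $e^{-c_1/(2h)}$. So a probability which is at least $e^{-3M/h}$ for $\bar Z$ changes by a factor $1+o(1)$, and a smaller one remains below $e^{-2M/h}$. With the tail bound of Step 1, we get for an excursion of type $K$, uniformly in $n$ and in the set $E$,
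\begin{equation}\label{rel}
\PP\big((\text{outcome},\ell_n)\in E\mid\cG_n\big)=(1+o(1))\bar P_K(E)+O(e^{-M/h}).
\end{equation}

\noindent{\bf Step 3: number of excursions.} Let $\iota=e^{-M/(2h)}$. Define an irreducible stochastic matrix on $\cK\cup\{\dagger\}$ by $p_0(\dagger,o)=1$ and
\[
p_0(K,K')=(1-\iota)\bar P_K(\text{outcome}=K')+\frac{\iota}{|\cK|+1}.
\]
We modify the sequence of outcomes. At each excursion, toss an independent coin with success probability $\iota$. At the first success, draw the outcome uniformly. After this, or after the first $\dagger$, continue as a Markov chain with matrix $p_0$. With high probability the sequence is unchanged up to the first $\dagger$, since $\iota t_*/h\to0$.

By \eqref{rel}, the modified sequence satisfies the hypothesis of Lemma \ref{lem:cycle} with $\Lambda\to1$. Each of its cycles therefore passes through $\dagger$ with conditional probability $(1+o(1))q$, where $q=\varpi_0(\dagger)$ depends only on $\bar Z$. The number $\mathsf N$ of its visits to $o$ before the first $\dagger$ thus satisfies, uniformly in $n$,
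\begin{equation}\label{geom}
\PP(\mathsf N>n)=\big(1-(1+o(1))q\big)^n+o(1).
\end{equation}

\noindent{\bf Step 4: elapsed time.} By Proposition \ref{prop:pert}(a), the mean number of times $jh\le t$ with $\|Z_{jh}-o\|\ge r$ is at most $(1+t/h)e^{-c_1/h}$. Apply Markov's inequality at the $O(1/h)$ powers of $2$ below $t_*$. With high probability, this number is at most $te^{-c_1/(2h)}$ for all $t\in[1,t_*/2]$ simultaneously. With high probability also, no excursion begun before $t_*$ is longer than $\ell_*$. Hence the excursions of types other than $o$ occupy a vanishing fraction of $[0,C_\eps]$. Since $C_\eps\ge e^{(H-\vartheta)/h}$ with high probability,
\begin{equation}\label{sum}
C_\eps^{-1}\sum_{k=1}^{\mathsf N}\ell^{(k)}\to1\quad\text{in probability},
\end{equation}
where $\ell^{(k)}$ is the length, truncated at $\ell_*$, of the $k$-th excursion of type $o$.

In particular $\mathsf N\ge\frac12e^{(H-2\vartheta)/h}$ with high probability. By \eqref{geom}, $q\le e^{-(H-3\vartheta)/h}$, and $q\mathsf N$ converges in law to a standard exponential variable. By \eqref{rel}, $\ell^{(k)}$ has conditional mean $(1+o(1))\bar\ell$, where $\bar\ell\ge h$ is its mean under $\bar P_o$. For fixed $L$, Doob's inequality shows that the centred partial sums of up to $L/q$ terms are of order $\ell_*q^{-1/2}$ in probability. This is $o(\bar\ell/q)$. So \eqref{sum} gives the convergence with $\mathsf T=\bar\ell/q$. The order of $\mathsf T$ follows from Proposition \ref{prop:pert}(b).
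\end{proof}

\subsection{Proof of Theorem \ref{thm2}\texorpdfstring{$(ii)$}{(ii)}}

Proposition \ref{prop:exp} applies to $\bar Z$ itself, so we may compute $\mathsf T$ from $\bar Z$. By Section \ref{ssec:mom} we may remove the truncation. Then $\bar Z$ is reversible for the probability measure $\nu$ with density proportional to $e^{-(\bar w_1(x)+\bar w_2(y))/h}$, where $\bar w_i=u+f\star\bar\mu_i$. Its Dirichlet form is $\cD(g)=h\int\|\nabla g\|^2\dd\nu$. Put $\Phi(x,y)=w_1(x)+w_2(y)$, whose minimum on the diagonal is $\underline H_0$. Write the right-hand side of \eqref{EK} as $\sum_zk_z$. The sum is finite, since the minimizers are non-degenerate.

\smallskip\noindent{\bf Step 1: expansion of $\nu$.} Let $\xi=X_t-\lambda_1$ and $J=\nabla^2u(\lambda_1)$. By It\^o's formula, \eqref{mono} and Proposition \ref{prop:law},
\[
\frac{\dd}{\dd t}\EE\|\xi\|^{2k}\le-c\,\EE\|\xi\|^{2k}+Ch\,\EE\|\xi\|^{2k-2}+Ce^{-c/h},\qquad t_0\le t\le1/h .
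\]
By induction on $k$, $\EE\|\xi\|^{2k}=O(h^k)$ for $ht\in[\frac14,1]$. On this interval $\frac{\dd}{\dd t}\EE\xi=-\EE\nabla u(X_t)=-J\EE\xi+O(h)$, so $\EE\xi=O(h)$ for $ht\in[\frac12,1]$. On the latter interval $S=\EE[\xi\xi^*]$ satisfies
\[
\dot S=-\Sigma_1^{-1}S-S\Sigma_1^{-1}+2hI_d+O(h^{3/2}),
\]
so $S=h\Sigma_1+o(h)$ for $ht\in[\frac34,1]$. There, a second-order expansion of $\nabla u$ gives $\frac{\dd}{\dd t}\EE\xi=-J(\EE\xi-hm_1)+o(h)$. Hence $\EE\xi=hm_1+o(h)$ at $t=1/h$. The same holds for $Y$.

Taylor's formula for $f$ now yields $\bar w_i-\bar w_i(\lambda_i)=w_i+h\psi_i+o(h)$, locally uniformly. The tails are controlled by \eqref{lip}. By Laplace's method, $\nu\to\delta_o$, and the density of $\nu$ is
\begin{equation}\label{dens}
(1+o(1))\frac{e^{-\psi_1(x)-\psi_2(y)}}{(2\pi h)^d\sqrt{\det(\Sigma_1\Sigma_2)}}\,e^{-\Phi(x,y)/h},\qquad\text{locally uniformly.}
\end{equation}

\noindent{\bf Step 2: a variational identity.} Let $g_0(x,y)=\EE_{(x,y)}[e^{-C_\eps/\mathsf T}]$ for the process $\bar Z$. This is the equilibrium potential of $\triangle_\eps$ \cite[Sections 2.1 and 4.2]{FOT}: it minimizes $\cD(g)+\nu(g^2)/\mathsf T$ among the $g\in H^1(\nu)$ equal to $1$ on $\triangle_\eps$. Testing the Euler-Lagrange equation against $1-g_0$ shows that the minimum is $\nu(g_0)/\mathsf T$.

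For $\eta'>0$, the compact set $\{\Phi\le\underline H_0-\eta'\}$ avoids the diagonal, is forward invariant under $-\nabla\Phi$, and is attracted to $o$. From this set, $\bar Z$ comes within $o(1)$ of $o$ in a slowly diverging time, without collision, with high probability. By Proposition \ref{prop:exp}, $g_0\to1/2$ uniformly on this set. Hence $\nu(g_0)\to1/2$, $\nu(g_0^2)\to1/4$ and $\mathsf T\cD(g_0)\to1/4$. This has two consequences.
\begin{enumerate}
\item[(I)] If $0\le g\le1$, $g=1$ on $\triangle_\eps$ and $g=0$ on a fixed neighbourhood of $o$, then $1/\mathsf T\le(1+o(1))\cD(g)$. To see this, compare $g_0$ with $(1+g)/2$.
\item[(II)] For each $\eta'>0$ there is $g_*$, equal to $1$ on $\triangle_\eps$ and to $0$ on $\{\Phi\le\underline H_0-\eta'\}$, with $\cD(g_*)\le(1+o(1))/\mathsf T$. To see this, take $g_*=(g_0-l)^+/(1-l)$, where $l$ is the supremum of $g_0$ on that set.
\end{enumerate}

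\noindent{\bf Step 3: properties of $\cC_d$.} Let a weight on an interval satisfy $\varrho'\ge b\varrho>0$, and let $g$ vanish at the right endpoint. Integration by parts gives $b\int g^2\varrho\le-2\int gg'\varrho$, hence Hardy's inequality
\begin{equation}\label{hardy}
\|g\|_{L^2(\varrho)}\le\tfrac2b\,\|g'\|_{L^2(\varrho)} .
\end{equation}
Multiply a test function for $\cC_d(a)$ by a cutoff of slope $1/L$, and apply \eqref{hardy} in the variable $s_1$. This shows that requiring support in $\B(0;a+L)$ increases the infimum by a factor at most $(1+2/L)^2$. Dilating such a test function by $l\ge1$ gives the second inequality in
\[
\cC_d(a)\le\cC_d(la)\le l^{d-2}e^{(l-1)L}(1+2/L)^2\,\cC_d(a).
\]
The first holds because, after a translation, the weight is $e^{s_1}$ and the balls $\B(-ae_1;a)$ increase with $a$. Therefore
\begin{equation}\label{slow}
\cC_d(la)/\cC_d(a)\to1\quad\text{as }l\to1,\text{ uniformly in }a .
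\end{equation}

\noindent{\bf Step 4: local form of $\Phi$.} Use the coordinates $v=(x+y)/2$ and $s=x-y$. The Jacobian has modulus $1$, and $\|\nabla g\|^2=2\|\nabla_sg\|^2+\frac12\|\nabla_vg\|^2$. Fix $z\in\cM_0$, and let $(v_\eps,s_\eps)\to(z,0)$ attain $H_\eps(z)$. At this point $\nabla_v\Phi=0$, $\nabla_s\Phi=-p_\eps\omega$ and $s_\eps=2\eps\omega$, where $\|\omega\|=1$ and $p_\eps\to p_z$.

Put $\Theta(s)=2\eps-\omega\cdot s$ and $\hat v=v-v_\eps$, and fix a small $\eta>0$. On a small fixed neighbourhood of $(z,0)$, the function $\psi_1(x)+\psi_2(y)$ varies by at most $\eta$, and
\[
\big|\Phi-H_\eps(z)-p_\eps\Theta(s)-\tfrac12\hat v\cdot Q_z\hat v\big|\le\eta\|\hat v\|^2+C_\eta\|s-s_\eps\|^2 .
\]
If $\|s\|\le2\eps+O(h)$, then $\|s-s_\eps\|^2=4\eps\Theta(s)+\|s\|^2-4\eps^2\le4\eps\Theta(s)+o(h)$. For such $s$, with $p^\pm=p_\eps\pm4C_\eta\eps\to p_z$,
\begin{equation}\label{local}
p^-\Theta(s)-\eta\|\hat v\|^2-o(h)\le\Phi-H_\eps(z)-\tfrac12\hat v\cdot Q_z\hat v\le p^+\Theta(s)+\eta\|\hat v\|^2+o(h).
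\end{equation}
By scaling and \eqref{slow}, the infimum over compactly supported $g$ equal to $1$ on $\B(0;2\eps)$ satisfies
\begin{equation}\label{fibre}
\inf_g\int\|\nabla g\|^2e^{-p^\pm\Theta(s)/h}\dd s\sim\Big(\frac h{p_z}\Big)^{d-2}\cC_d\Big(\frac{2p_z\eps}h\Big).
\end{equation}

\noindent{\bf Step 5: upper bound.} By Step 3, there is $g_z(s)$ with values in $[0,1]$ and support in $\B(0;2\eps+Lh)$ which attains \eqref{fibre}, for $p^-$, up to a factor $1+O(1/L)$. Let $(\chi_z)$ be a Lipschitz partition of unity on $\R^d$ with $\chi_z=1$ near $z$, and put $g=\sum_z\chi_z(v)g_z(s)$.

By \eqref{dens}, \eqref{local} and a Gaussian integration in $v$, a small neighbourhood of $v=z$ contributes at most $(1+O(\eta+1/L)+o(1))k_z$ to $\cD(g)$. For small $s$, the integral of the density of $\nu$ over the remaining $v$ is at most $e^{-(\underline H_0+c)/h}$. On the support of $g_z$, the weight in \eqref{fibre} is $e^{o(1)/h}$. So \eqref{hardy} bounds $\int(\|\nabla g_z\|^2+g_z^2)\dd s$ by $e^{o(1)/h}$ times \eqref{fibre}. Since $H_\eps(z)\to\underline H_0$, the remaining $v$ contribute $o(\sum_zk_z)$. Apply (I), then let $\eta\to0$ and $L\to\infty$. This gives $1/\mathsf T\le(1+o(1))\sum_zk_z$.

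\smallskip\noindent{\bf Step 6: lower bound.} Let $\omega_0=-\nabla w_1(z)/p_z$. Inside the neighbourhood of Step 4, take a thin cylinder centred at $(z,0)$, with axis $(0,\omega_0)$. Choose it so that $\omega_0\cdot\nabla_s\Phi\le-\frac23p_z$ on it, and so that $\Phi\le\underline H_0-\eta'$ on its face in the direction $\omega_0$, for some $\eta'>0$. The cylinders of different points $z$ are taken disjoint.

The function $g_*$ of (II) vanishes on that face. Along lines parallel to the axis, the density of $\nu$ satisfies the hypothesis of \eqref{hardy} with $b=p_z/(2h)$. Let $\chi(s)$ equal $1$ on $\B(0;2\eps)$, vanish outside $\B(0;2\eps+Lh)$, and have slope at most $1/(Lh)$. With $L^2(\nu)$-norms on the cylinder, \eqref{hardy} gives
\[
\|\nabla_s(\chi g_*)\|\le\big(1+4/(p_zL)\big)\|\nabla_sg_*\| .
\]
For almost every $v$ near $z$, the function $\chi g_*(v,\cdot)$ is admissible in \eqref{fibre}. By \eqref{dens} and \eqref{local}, the cylinder thus contributes at least $(1-O(\eta+1/L)-o(1))k_z$ to $\cD(g_*)$. Sum over $z$, apply (II), and let $\eta\to0$ and $L\to\infty$. This gives $1/\mathsf T\ge(1-o(1))\sum_zk_z$.\qed

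\section{On the failure of Kramers' law when the law moves}\label{sec:counter}

We prove Theorem \ref{thm3}. In the example, the exit from the shallow well faces away from the deep well. The mass which has already escaped therefore raises the barrier for the mass which remains.

\smallskip\noindent{\bf Step 1: the landscape.} For small $\iota>0$, the function
\[
(y_1,y_2)\mapsto\tfrac12y_1^2+\tfrac32y_2^2+2e^{-(y_1^2+y_2^2)/2}+\iota y_1
\]
is uniformly convex outside a compact set. It has exactly three critical points, all non-degenerate: two minima of different heights and a saddle. Compose it with a diffeomorphism equal to the identity outside a compact set. We obtain a potential $u$ with its higher minimum at $\lambda_1=(0,0)$, its lower minimum at $\lambda_2=(1,0)$, and its saddle at $s=(-1,0)$. The depths $D_i=u(s)-u(\lambda_i)$ satisfy $3\eta_2:=D_2-D_1>0$.

For such a double-well, the classes are the critical points and the energy is the potential, up to a constant. The cost from the saddle to either minimum is zero. The cost from a minimum to a point outside its basin is at least its depth, with equality for the two other critical points.

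For small $\alpha$, the potentials $u+\frac\alpha2\|\cdot-\lambda_j\|^2$, $j=1,2$, are double-wells of the same kind, with critical points displaced by $O(\alpha)$. Let $D^{(j)}$ be the depth of the well near $\lambda_1$. It equals $D_1+\frac\alpha2(\|s-\lambda_j\|^2-\|\lambda_1-\lambda_j\|^2)+O(\alpha^2)$, that is,
\[
D^{(1)}=D_1+\tfrac12\alpha+O(\alpha^2),\qquad D^{(2)}=D_1+\tfrac32\alpha+O(\alpha^2).
\]
Every class $K\ne o$ of the pair has $\acc(K)\ge D^{(1)}$. The class near $(\lambda_2,\lambda_2)$ has $\acc(K)=D^{(1)}$, $\cE(K)=-3\eta_2+O(\alpha)$ and $V(K,\triangle_0)=O(\alpha)$. Hence $H\le D^{(1)}$, and $o$ is the only class with $\acc(K)<H$.

\smallskip\noindent{\bf Step 2: reduction to a transition time.} Let $O'\subset O$ be the connected components containing $\lambda_2$ of the sets where $u-u(\lambda_2)$ is at most $D_1+\eta_2$ and $D_1+2\eta_2$ respectively. They are compact subsets of the basin of $\lambda_2$. Assume that $2\eps_*<\dist(O',O^c)$. Put
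\[
\tau=\inf\{t:X_t\in O\},\qquad p(t)=\PP(\tau\le t),\qquad t_*=e^{(D_1+\eta_2/2)/h}.
\]
Fix $r>0$ such that $(x-\lambda_j)\cdot\nabla u(x)\ge c\|x-\lambda_j\|^2$ on $\B(\lambda_j;2r)$ for $j=1,2$. We truncate as in Section \ref{ssec:mom}, for the horizon $t_*$ and with $R$ independent of $\alpha\le1$. Then $X$ and $Y$ are $O(\alpha)$-perturbations of $-\nabla u$, and we apply Section \ref{sec:flows} to this field. For a suitable $T_0$ and all small $\alpha$, the following statements hold, uniformly in $t\le t_*$.
\begin{enumerate}
\item[(a)] $\PP(\tau>t,\ \|X_t-\lambda_1\|\ge r)\to0$. This is Lemma \ref{lem:conc} with $o=\lambda_1$ and $\cS=\{\lambda_1,s\}$.
\item[(b)] $\PP(\tau\le t-T_0,\ \|X_t-\lambda_2\|\ge r)\to0$. Indeed, from $O$, a perturbation lies in $\B(\lambda_2;\rho/2)$ at time $T_0$ with high probability. Then Lemma \ref{lem:conc} applies with $o=\lambda_2$ and $\cS$ the set of all three classes.
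\item[(c)] $p(t)-p(t-S)\to0$ for each fixed $S$. This follows from (a), because the drift points strictly inwards on $\{r\le\|x-\lambda_1\|\le2r\}$.
\item[(d)] With high probability, $C_\eps\ge\min(\tau,t_*)$. Indeed, by Lemma \ref{lem:step}(a) and (c), $Y$ stays in $O'$ up to time $t_*$.
\item[(e)] With high probability, $\tau\le t_*/2$ implies $C_\eps\le\tau+e^{D_1/(2h)}$. Indeed, at time $\tau+T_0$ the pair is within $\rho$ of the class $(\lambda_2,\lambda_2)$. A step from this class contains a collision with probability at least $e^{-2\gamma/h}$, by \eqref{low}. It ends at another class with probability at most $Ce^{-(D_2-\gamma)/h}$.
\end{enumerate}
By (a), (b) and (c), the probabilities $P_j(t)=\PP(\|X_t-\lambda_j\|\ge r)$ satisfy $P_1\le p+o(1)$ and $P_2\le1-p+o(1)$. It\^o's formula, \eqref{mono} and the moment bounds give
\begin{equation}\label{mean}
\frac{\dd}{\dd t}\EE\|X_t-\lambda_j\|^2\le-c\,\EE\|X_t-\lambda_j\|^2+CP_j(t)^{1/2}+Ch,\qquad j=1,2 .
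\end{equation}

\noindent{\bf Step 3: the two barriers.} Fix a small $\alpha$ such that Step 2 applies and $D_1<D^{(1)}<D^{(2)}<D_1+\eta_2/2$. Put $\eta=(D^{(2)}-D^{(1)})/4$. For each field $-\W_{\lambda_j}$, the sets $\B(\lambda_1;r)$ and $O$ are forward invariant neighbourhoods of its first and second minimum, and lie in their basins. Apply Lemma \ref{lem:step} to this field. A step from the first minimum meets $O$, or ends at another class, with probability at most $Ce^{-(D^{(j)}-\gamma)/h}$. Any step ends near the second minimum with probability at least $e^{-(D^{(j)}+\gamma)/h}$. Hence there is $\delta>0$ such that, for $j=1,2$:
\begin{quote}
$(*)$ a $\delta$-perturbation of $-\W_{\lambda_j}$ started in $\B(\lambda_1;r)$ first enters $O$, with high probability, between the times $e^{(D^{(j)}-\eta)/h}$ and $e^{(D^{(j)}+\eta)/h}$.
\end{quote}
The drift of $X$ differs from $-\W_{\lambda_j}$ by $\alpha(\EE X_t-\lambda_j)$. By \eqref{mean}, there are constants $p_*\in(0,1/2)$ and $S$ with the following two properties. As long as $p(t)\le p_*$, $X$ is a $\delta$-perturbation of $-\W_{\lambda_1}$. If $t_2$ is the first time at which $p\ge1-p_*$, then $X$ is a $\delta$-perturbation of $-\W_{\lambda_2}$ on $[t_2+S,t_*]$.

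\smallskip\noindent{\bf Step 4: conclusion.} Let $t'=e^{(D^{(1)}+\eta)/h}$. If $p(t')\le p_*$ along a sequence $h\to0$, then $(*)$ with $j=1$ gives $p(t')\to1$, a contradiction. So $p(t')>p_*$ for small $h$. By (e), the first inequality of Theorem \ref{thm3} holds with $D'=D^{(1)}+2\eta$.

Let $t''=e^{(D^{(2)}-\eta)/h}$. If $t_2>t''$, then $\PP(\tau>t'')\ge p_*$. Otherwise (c) gives $p(t_2+S)\le1-p_*+o(1)$. By (a), with probability at least $p_*-o(1)$ we have $\tau>t_2+S$ and $X_{t_2+S}\in\B(\lambda_1;r)$. Then $(*)$ with $j=2$ gives $\PP(\tau\ge t'')\ge p_*-o(1)$. By (d), the second inequality holds with $D''=D^{(2)}-\eta=D'+\eta$.\qed

\end{document}
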